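\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem,parskip,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\ceil}[1]{\lceil #1\rceil}
\newcommand*{\floor}[1]{\lfloor #1\rfloor}
\setlist[enumerate]{label=(\alph*),font=\upshape}

\title{The asymptotics of interval colouring thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An \emph{interval colouring} of a graph is a proper edge-colouring with integers in which the colours at every vertex are consecutive. The \emph{interval colouring thickness} of a graph is the least number of interval colourable subgraphs needed to partition its edges. We prove that its maximum over $n$-vertex graphs is $\theta(n)=(1+o(1))\log n$, where the logarithm is natural. The same formula holds in terms of the number of edges and in terms of the maximum degree. This replaces the bounds $\Omega(\log n/\log\log n)$ and $n^{5/6+o(1)}$ of Axenovich, Gir\~ao, Hollom, Portier, Powierski, Savery, Tamitegama, and Versteegen, and confirms their conjecture that $\theta(n)=n^{o(1)}$ in an asymptotically exact form.
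\end{abstract}

\section{Introduction}\label{sec:intro}

A proper edge-colouring $c\colon E(G)\to\mathbb N$ of a finite simple graph $G$ is an \emph{interval colouring} if the colours seen by each vertex form an interval of integers. The notion is due to Asratian and Kamalian~\cite{AK}, and models timetables in which nobody waits between meetings. Forests and regular bipartite graphs have such colourings, but odd cycles do not, and neither do some bipartite graphs~\cite{S}.

Asratian, Casselgren, and Petrosyan~\cite{ACP} defined the \emph{interval colouring thickness} $\theta(G)$ as the least number of interval colourable graphs in an edge-decomposition of $G$. Let $\theta(n)$ and $\theta'(m)$ denote its maximum over graphs with $n$ vertices and with $m$ edges respectively. The results of~\cite{ACP} give $\theta(n)\leq2\ceil{n/5}$, and Axenovich and Zheng~\cite{AZ} proved that $\theta(n)=o(n)$. The best bounds in the literature are those of Axenovich, Gir\~ao, Hollom, Portier, Powierski, Savery, Tamitegama, and Versteegen~\cite{A+}, namely
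\[
\Omega\Big(\frac{\log n}{\log\log n}\Big)\leq\theta(n)\leq n^{5/6+o(1)},\qquad
\Omega\Big(\frac{\log m}{\log\log m}\Big)\leq\theta'(m)\leq m^{5/11+o(1)}.
\]
They conjectured that $\theta(n)=n^{o(1)}$. In Section~\ref{sec:ub} we prove the following. All logarithms are natural unless a base is shown.

\begin{theorem}\label{thm:ub}
Every graph $G$ of maximum degree at most $\Delta$ has $\theta(G)\leq(1+o(1))\log\Delta$, where the error term tends to $0$ as $\Delta\to\infty$.
\end{theorem}

In Section~\ref{sec:lb} we show that the leading constant is best possible.

\begin{theorem}\label{thm:lb}
For large $n$ there is a bipartite graph $G$ with at most $2n$ vertices, $O(n\log^6n)$ edges and maximum degree at most $n$ such that $\theta(G)\geq\log n-O(\log\log n)$.
\end{theorem}

The maximum degree is at most the number of vertices and at most the number of edges, so the two theorems determine both functions asymptotically.

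\begin{corollary}
We have $\theta(n)=(1+o(1))\log n$ and $\theta'(m)=(1+o(1))\log m$.
\end{corollary}

We identify graphs with their edge sets, and omit floors and ceilings where they are immaterial. Chernoff's bound and the symmetric Lov\'asz local lemma are used in their standard forms~\cite{AS}.

\section{Interval colouring thickness lower bound}\label{sec:lb}

As in~\cite{A+}, we join a set $B$ at random to vertices whose degrees range over many scales. We also use the idea, going back to Sevastianov~\cite{S}, that a vertex of small degree ties its colours together. Our scales are much closer together than those of~\cite{A+}, and we bound the size of an interval colourable subgraph directly.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Put $h=\ceil{\log n}$, $d=h^4$, $k=2h^6$, $w=h^8$ and $t=\floor{h(\log n-20\log h)}$. Let $|B|=n$. For $0\leq i<t$ let $p_i=e^{-i/h}$, take a set $A_i$ of $\ceil{d/p_i}$ new vertices, and join each of them to each vertex of $B$ independently with probability $p_i$. The set $A=\bigcup A_i$ has size $O(n/h^{15})$. With high probability $e(G)\geq(1-1/h)ndt$ and all degrees in $B$ are at most $k$.

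Given a partition of $B$, call a pair $(a,S)$, with $a\in A_i$ and $S$ a class, \emph{full} if $|N(a)\cap S|\geq w-k$, and \emph{likely} if $p_i|S|\geq(1-1/h)w$. Summing a geometric series, each class $S$ is in at most $(1+O(1/h))dh|S|/w$ likely pairs. The other pairs are full independently, each with probability $e^{-\Omega(w/h^2)}$. Put $z=\ceil{n/h^4}$. The probability that some partition has $z$ pairs which are full but not likely is at most $n^nn^{2z}e^{-\Omega(h^6z)}=o(1)$. We may therefore fix $G$ so that, in addition, every partition has at most $(1+O(1/h))dhn/w$ full pairs.

Let $H\subseteq G$ be interval coloured, and let $B_c$ be the set of vertices in $B$ whose least colour lies in $I_c=(cw,(c+1)w]$. Isolated vertices form one further class. Edges of $H$ at $B_c$ have colours in $(cw,(c+1)w+k]$, so each $a\in A$ has at most $w+k$ of them. If $a$ sees all of $I_c$, then its edges with colours in $(cw+k,(c+1)w]$ end in $B_c$, so $(a,B_c)$ is full. There are at most three other $c$ for which $a$ has an edge of $H$ to $B_c$. Hence
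\[
e(H)\leq(w+k)\big(3|A|+(1+O(1/h))dhn/w\big)=(1+O(1/h))dhn.
\]
It follows that $\theta(G)\geq(1-O(1/h))t/h=\log n-O(\log\log n)$.
\end{proof}

\section{Interval colouring thickness upper bound}\label{sec:ub}

We call an interval colourable subgraph a \emph{part}. An \emph{$(A,B)$-graph} is a bipartite graph with vertex classes $A$ and $B$, and we speak of its $A$-degrees and $B$-degrees.

The constant in Theorem~\ref{thm:ub} arises as follows. Suppose that the $A$-degrees are at most $s$ and the $B$-degrees are much smaller. Place each $b\in B$ at a random colour $x\in[s/e,s]$, with density $1/x$. A vertex $a$ then has on average at least one neighbour at each colour in $[s/e,d(a)]$, so we may hope that one part reduces the $A$-degrees to $s/e$. (The same law appears in the hashing scheme of Lamping and Veach~\cite{LV}.)

The difficulty is to fill the intervals exactly while losing almost nothing. Section~\ref{sec:fill} moves all errors to special vertices and fills the gaps there from a large supply of edges. Section~\ref{sec:small} handles the vertices of $B$ whose degrees are too small for this. Section~\ref{sec:bip} creates the supply at negligible cost and obtains the factor $e$ per part. Section~\ref{sec:gen} deals with edges joining two vertices of high degree.

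\subsection{Rounding}

The first lemma is classical. Part (a) expresses the total unimodularity of bipartite incidence matrices~\cite{Sch}, and (b) is de Werra's extension of K\H onig's theorem~\cite{dW}.

\begin{lemma}\label{lem:flow}
Let $F$ be a bipartite graph.
\begin{enumerate}
\item Given weights $w\colon F\to[0,1]$, there is a random subgraph containing each edge $e$ with probability $w(e)$, in which the degree of each vertex $v$ is always the floor or ceiling of $\sum_{e\ni v}w(e)$.
\item For every $q$, the graph $F$ decomposes into $q$ subgraphs in each of which every vertex $v$ has degree $\floor{d_F(v)/q}$ or $\ceil{d_F(v)/q}$.
\end{enumerate}
\end{lemma}

We refer to an application of (a) as \emph{rounding}. In the next lemma, (a) is the Beck--Fiala argument~\cite{BF} in multicolour form (see~\cite{DS}), and (b) is in the spirit of~\cite{Sr}.

\begin{lemma}\label{lem:BF}
Let $X_b$, $b\in B$, be random vectors with non-negative entries, each taking finitely many values, and let $\mu=\sum_b\mathbb EX_b$.
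\begin{enumerate}
\item If always $\|X_b\|_1\leq k$, then there are values $x_b$ of the $X_b$ with $\|\sum x_b-\mu\|_\infty\leq2k$.
\item If $\ell$ is a large integer, the $X_b$ are $0$--$1$ vectors with $\|X_b\|_1\leq\ell^2$, and $\|\mu\|_\infty\leq2\ell$, then there are values $x_b$ with $\|\sum x_b-\mu\|_\infty\leq\ell^{0.6}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Treat the probabilities $\mathbb P(X_b=x)$ as variables, and suppose that $f>0$ of them are fractional. These belong to at most $f/2$ indices $b$. The sum of the corresponding $f$ vectors exceeds $2k$ in fewer than $f/2$ coordinates. So we can move the fractional variables, preserving those coordinates of the expectation and the total probability for each $b$, until one becomes integral. Repeat. A coordinate changes by at most $2k$ after it stops being preserved.

(b) Apply (a) to $\ell^2$ copies of each $X_b/\ell^2$. This gives each $b$ a list of $\ell^2$ values, and the averages of the lists sum to within $2$ of $\mu$. Choose uniformly and independently from the lists. Each coordinate depends on $O(\ell^3)$ choices and each choice affects at most $\ell^4$ coordinates. A coordinate fails with probability $e^{-\Omega(\ell^{0.2})}$, so the local lemma applies.
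\end{proof}

Often each $b\in B$ has several options with given probabilities, each selecting at most $k$ edges at $b$. By (a) we can choose the options so that, in the graph selected by each option, every $A$-degree is within $2k$ of its expectation. We call this \emph{distributing} the vertices. We also need two greedy arguments.

\begin{observation}\label{obs:greedy}
Let $G$ be an $(A,B)$-graph.
\begin{enumerate}
\item For positive integers $K,\tau$ there are $P\subseteq A$ and a $(P,B)$-graph $R\subseteq G$, with $P$-degrees $K$ and $B$-degrees at most $\tau$, with the following property. Call $b$ \emph{saturated} if $d_R(b)=\tau$. Then each $a\in A\setminus P$ has fewer than $K$ unsaturated neighbours.
\item If the $A$-degrees are at most $d$ and the $B$-degrees at most $k$, then $G$ has a proper edge-colouring with colours at most $kd$ in which each vertex of $B$ sees an interval.
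\end{enumerate}
\end{observation}
\begin{proof}
For (a), go through $A$. If a vertex has $K$ currently unsaturated neighbours, add it to $P$ and add $K$ such edges to $R$. For (b), go through $B$, colouring the edges at each vertex consecutively. At most $k(d-1)$ starting colours are forbidden.
\end{proof}

\subsection{Filling gaps}\label{sec:fill}

Consider graphs on $A\cup B$ in which $B$ is independent. An \emph{$\ell$-schedule of length $n\ell$} is a sequence $F_1,\dots,F_n$ of edge-disjoint bipartite graphs, called \emph{cells}, such that each $b\in B$ either has a single edge in total, or has degree $\ell$ in a (possibly empty) interval of cells and degree $0$ in the others. The \emph{load} of $a\in A$ in the cell $F_x$ is $d_{F_x}(a)/\ell$.

If $\ell'$ divides $\ell$, then applying Lemma~\ref{lem:flow}(b) to each cell \emph{refines} an $\ell$-schedule to an $\ell'$-schedule of the same length. Loads change by less than $1/\ell'$, and those which are multiples of $1/\ell'$ do not change. In particular, if every $a\in A$ has load $1$ in an interval of cells and load $0$ elsewhere, then refining to a $1$-schedule gives an interval colouring.

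The next lemma meets exact demands on a set $M$, at the price of small errors on a set $P$.

\begin{lemma}\label{lem:basic}
Let $\ell$ be large, $\ell^{-0.01}\leq\delta\leq1/2$, $\ell^{0.7}\leq E\leq\ell^{0.8}$ and $k\leq\ell^{1.03}$, and let $\omega>0$ and $n\in\mathbb N$ satisfy
\begin{equation}\label{eq:mass}
\omega\Big(\frac n{1-\delta}+\frac k\ell+\frac1\delta\Big)\leq1.
\end{equation}
Let $M$ and $P$ be disjoint. Let $G$ be an $(M,B)$-graph with $B$-degrees at most $k$, and let $Q$ be a $(P,B)$-graph whose $B$-degrees all equal $\tau\geq2\ell/\delta$. Suppose that
\begin{enumerate}
\item each $a\in M$ has a number $h_a\in[\ell^{0.99},\ell]$ with $\omega d_G(a)\geq(1+\delta)h_a$, an integer $0\leq n_a\leq n$, and integer demands $h_a(x)$ which are within $E$ of $h_a$ for $x\leq n_a$ and are $0$ for $x>n_a$;
\item each $p\in P$ has $u_p\coloneqq\omega\ell d_Q(p)/(\delta\tau)\leq\ell$.
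\end{enumerate}
Then $G\cup Q$ contains an $\ell$-schedule $F_1,\dots,F_n$ with $d_{F_x}(a)=h_a(x)$ and $|d_{F_x}(p)-u_p|\leq E\ell^{0.1}$ for all $a\in M$, $p\in P$ and $x\in[n]$.
\end{lemma}
\begin{proof}
We first construct a random plan for one vertex $b$. Set aside a uniformly random set of $\ell$ of its $Q$-edges as \emph{spares}. For its other $Q$-edges put $\phi_e(x)=\omega\ell/(\delta(\tau-\ell))$. For $e=ab\in G$ put $\phi_e(x)=(h_a+2E)/d_G(a)$ if $x\leq n_a$, and $\phi_e(x)=0$ otherwise. All these numbers are at most $\omega$. The function $f(x)=\ell^{-1}\sum_e\phi_e(x)$ is non-increasing, and
\[
\omega/\delta\leq f(x)\leq\omega(k/\ell+1/\delta)\leq2\omega\ell^{0.03}.
\]

Let $\psi=\omega/f\leq\delta$. For $\xi\in[0,1)$, partition $[n]$ into intervals according to the integer part of $\xi+(1-\delta)^{-1}\sum_{y\leq x}\psi(y)$. The sum of $\psi$ over each interval is at most $1$. A given $x\geq2$ starts an interval for a set of $\xi$ of measure at most $\psi(x)/(1-\delta)$. To each $\xi$, each of its intervals $I$, and each $z\in(0,f(\min I)]$ associate the interval $\{x\in I:f(x)\geq z\}$. Lebesgue measure in $(\xi,z)$ gives these intervals total mass at most $f(1)+n\omega/(1-\delta)\leq1$. Giving the remaining mass to the empty set, we obtain a random interval $J$ with
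\[
\mathbb P(x\in J)=f(x),\qquad\sum_{x\in J}\psi(x)\leq1,\qquad|J|\leq2\ell^{0.03}.
\]

Given $J$, the weights $\phi_e(x)/f(x)$ on the pairs $(e,x)$ with $x\in J$ sum to $\ell$ for each $x$, and to at most $1$ for each $e$. Rounding them at random assigns disjoint sets of $\ell$ edges to the cells in $J$, so that $e$ goes to cell $x$ with overall probability $\phi_e(x)$. Also assign to these cells disjoint, uniformly random sets of $\sigma=\ceil{4E\ell^{0.01}}$ spares.

In cell $x$, the expected number of non-spare edges at $a\in M$ is $h_a+2E$ if $x\leq n_a$, and there are none if $x>n_a$. At $p\in P$ we expect $u_p$ non-spare edges and at most $2\omega\ell^{0.03}\sigma d_Q(p)/\tau\leq\ell^{0.03}\sigma$ spares. By Lemma~\ref{lem:BF}(b), we can fix plans for all $b$ so that these counts are within $\ell^{0.6}$ of their expectations.

Each $a\in M$ now exceeds its demand by between $0$ and $4E$ in each cell. Delete the excess by rounding weights of size at most $4E/h_a$. Each $b$ loses at most $\sigma$ edges per cell, and replaces them with spares. The error at $p$ is at most $2\ell^{0.6}+\ell^{0.03}\sigma\leq E\ell^{0.1}$.
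\end{proof}

Define powers of two by $\ell_0=2^{1000}$ and $\log_2\ell_{i+1}=\ceil{1.01\log_2\ell_i}$, so that $\ell_i^{1.01}\leq\ell_{i+1}\leq\ell_i^{1.011}$. Iterating Lemma~\ref{lem:basic} along this sequence removes all errors.

\begin{lemma}\label{lem:fill}
Let $N$ be a large power of two, and let $i\leq N$ satisfy $\ell_i\geq N^{1000}$. Let $(F_x)$ be an $\ell_i$-schedule of length $T$, and let $P\subseteq A$. Let $R$ be a $(P,B)$-graph with $B$-degrees at most $k\leq\ell_i^{1.03}$ and $P$-degrees at least $N^{1100}(T+k)$. Assume that $R$ avoids the vertices of $B$ used by the schedule, and that $R\cup\bigcup F_x$ is bipartite. Suppose that each $p\in P$ has a target $\mu_p\in\{1/N,2/N,\dots,1\}$ and a number $0\leq u_p\leq(\mu_p-\frac1{2N})\ell_i$ with $|d_{F_x}(p)-u_p|\leq\ell_i^{0.8}$ for all $x$.

Then, by refining and adding edges of $R$, we can obtain an $N$-schedule in which each $p\in P$ has load $\mu_p$ in every cell.
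\end{lemma}
\begin{proof}
Let $j_0$ be least with $\ell_{j_0}\geq N^{1000}$, so that $\ell_{j_0}\leq N^{1011}$. Put $d=\ceil{N^{1098}(T+k)}$, $P_{i+1}=P$ and $R_{i+1}=R$. For $j=i,\dots,j_0$ apply Observation~\ref{obs:greedy}(a) to $R_{j+1}$, with $K=(j+1)d$ and $\tau=N^5\ell_j$, to obtain $P_j$ and $R_j$. Each vertex of $M_j=P_{j+1}\setminus P_j$ has degree at least $(j+2)d$ in $R_{j+1}$, so we can choose $d$ of its edges to saturated vertices. These edges form $G_j$. Let $Q_j$ consist of the edges of $R_j$ at saturated vertices.

Put $T_i=T$ and $k_i=k$, and for $j<i$ put $T_j=\ell_{j+1}$ and $k_j=N^5\ell_{j+1}$. The $B$-degrees of $G_j\cup Q_j$ are at most $k_j\leq\ell_j^{1.03}$. Cut the total length $T$ into \emph{$j$-periods} of length $T_j$.

Distribute the $B$-vertices of $R$ uniformly among $N+2$ options. There is one option for each level $j$, selecting the edges in $G_j\cup Q_j$, and a last option selecting those in $R_{j_0}$; any other options select nothing. Then distribute the vertices of level $j$ uniformly among the $j$-periods. Write
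\[
d_j=\frac{dT_j}{(N+2)T}\geq N^{100}(T_j+k_j).
\]
The total error is at most $2kT_j/T+2k_j\leq d_j/2$. So in each $j$-period the $M_j$-degrees of $G_j$ are at least $d_j/2$, and the $P_j$-degrees of $Q_j$ are at most $2Nd_j$.

We treat the levels in decreasing order. Before level $j$ we have an $\ell_j$-schedule in which each $p\in P\setminus P_{j+1}$ has load $\mu_p$ and each $p\in P_{j+1}$ has load at most $\mu_p-\frac1{4N}$. In each $j$-period apply Lemma~\ref{lem:basic} to its portions of $G_j$ and $Q_j$, with $\delta=1/2$, $E=\ell_j^{0.8}$ and $\omega=3\ell_j/d_j$. The demands are the numbers of edges needed to reach the targets. They are nearly constant by hypothesis if $j=i$, and vary by at most $1$ if $j<i$, since the period then comes from refining one cell.

Add the resulting edges and, if $j>j_0$, refine to an $\ell_{j-1}$-schedule. The loads on $M_j$ are now correct. Those on $P_j$ have grown by at most $12N^{-4}+\ell_j^{-0.1}+N^{-1000}\leq N^{-3}$. Initially all loads were at most $\mu_p-\frac1{3N}$, so the required inequality persists through all levels.

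Finally, round the weights $N^{-1016}$ on the edges selected by the last option. This gives each $p\in P_{j_0}$ at least $T$ edges, all with distinct ends in $B$. Use these to bring its loads up to $\mu_p$, and refine to an $N$-schedule.
\end{proof}

The lemma gives a wasteful but flexible way to reduce degrees.

\begin{corollary}\label{cor:crude}
Let $N$ be a large power of two and $\kappa=N^{3000}$. Let $G$ be an $(A,B)$-graph with $B$-degrees at most $k$, where $1\leq k\leq\ell_N$.
\begin{enumerate}
\item If $T\in\mathbb N$ and all $A$-degrees are at least $\kappa(T+k)$, then $G$ has a part in which every $a\in A$ sees exactly the colours $1,\dots,T$.
\item If the $A$-degrees are at most $D$ and $8\kappa k\leq D'\leq D$, then removing $O(\kappa\log(2D/D'))$ parts reduces them to at most $D'$. In these parts each $a\in A$ sees an initial segment of $\mathbb N$.
\item In any graph of maximum degree at most $D\leq\ell_N$, removing $O(\kappa^2\log(2D/D'))$ parts reduces the maximum degree to at most $D'$, provided that $\kappa^3\leq D'\leq D$.
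\end{enumerate}
\end{corollary}
\begin{proof}
(a) Take the least $i$ with $\ell_i\geq N^{1000}$ and $\ell_{i+1}\geq k$. Then $\ell_i\leq\max\{N^{1011},k\}$. Round $T$ up to a multiple of $\ell_i$, apply Lemma~\ref{lem:fill} to the empty schedule with targets $1$, refine, and discard the colours above $T$.

(b) If the current bound is $x\geq D'$, apply (a) with $T=\ceil{x/(8\kappa)}$ to the vertices of $A$ with degree at least $x/2$. Repeat.

(c) Let the current bound be $x$, and put $q=100\kappa$. By the local lemma, split the vertices into $q$ groups so that every vertex has at most $2x/q$ neighbours in each. For each group in turn apply (a), with $T=\ceil{x/q}$, to its vertices of current degree at least $x/2$ and their edges leaving the group. These $q$ parts reduce the bound to $(1-1/q)x$. Repeat.
\end{proof}

\subsection{Small degrees}\label{sec:small}

The next lemma shows that boundedly many edges per vertex of $B$ and per scale cost only $o(1)$ parts per scale.

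\begin{lemma}\label{lem:small}
Let $m$ be a large multiple of $4$, and let $n$ be large in terms of $m$. Let $\sigma_1,\dots,\sigma_n\geq n^2$ be powers of two with $\sigma_{\beta+1}\leq\sigma_\beta/m^{100}$. Let $Z_1,\dots,Z_n$ be edge-disjoint $(A,B)$-graphs with $B$-degrees at most $m$, such that the non-zero $A$-degrees $d_\beta(a)$ of $Z_\beta$ lie in $[2^{-m}\sigma_\beta,\sigma_\beta]$. Then $\theta(\bigcup Z_\beta)\leq n\sqrt m$.
\end{lemma}
\begin{proof}
Distribute $B$ into halves $B'$ and $B''$ so that each $a$ has at least a third of its $Z_\beta$-edges in each half, for every $\beta$. Round the weights $1/m$ on each half of each $Z_\beta$. Then round the weights $1/(2m^{10})$ on the union of the results, regarding $a$ as a different vertex for each $\beta$ and each half. We obtain a set $S$ of \emph{private} edges. Each $b$ has at most one in each $Z_\beta$ and at most $n/m^{10}$ in total. Each $a$ has at least $d_\beta(a)/m^{12}$ in $Z_\beta$ to each half.

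We shall cover the non-private edges at $B'$ by $100nm^{1/3}$ parts, which otherwise use only private edges at $B''$. The same can be done with the halves exchanged, and the unused private edges form at most $n$ star forests. This will prove the lemma.

\emph{Equalising degrees.} Put $r=4^m$, $M=r^m$ and $T_\beta=\sigma_\beta/M$. Fix $\beta$, work in $Z_\beta-S$, and number the edges at each $b\in B'$. We partition $B'$ into $M$ classes in $m$ steps. At step $i$, within each current class and for each $a$, cut the set of vertices whose $i$th edge goes to $a$ into chunks of size $\sigma_\beta/r^i$, at most one chunk being smaller. Vertices with no $i$th edge are chunks by themselves. Distribute the chunks uniformly among $r$ subclasses.

A chunk has at most $m\sigma_\beta/r^i$ edges, so by induction each $a$ has at most $(1+2mi)\sigma_\beta/r^i$ edges to a class after step $i$. Call the final classes the \emph{$\beta$-jobs}. Then $a$ has at most $3m^2T_\beta$ edges to each. If $d_\beta(a)>0$ and $a$ has $e_i$ edges numbered $i$, then the number of $\beta$-jobs adjacent to $a$ is at most
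\[
\sum_{i=1}^mr^{m-i}\Big(\frac{e_ir^i}{\sigma_\beta}+r^{i-1}\Big)\leq\frac{d_\beta(a)}{T_\beta}+\frac{mM}r\leq\frac{2d_\beta(a)}{T_\beta}.
\]
So $a$ can devote $T_\beta/m^{13}$ of its private $Z_\beta$-edges at $B''$ to each of these jobs.

\emph{Assigning slots.} Put $q=100n$, $g=m^4$ and $\gamma=1/(4m)$. We give each of the $nM$ jobs a list of $g$ \emph{slots} from $[q]$ so that
\begin{enumerate}[label=(\roman*)]
\item for each $\beta$, the $Mg$ entries in the lists of the $\beta$-jobs are distinct;
\item for $1\leq t\leq n$, no $t$ jobs have half of their entries in a set of $t$ slots;
\item for $1\leq t\leq n/m^{10}$, the lists of any $t$ jobs cover at least $(1-\gamma)gt$ slots.
\end{enumerate}
Choose all entries uniformly and independently. Then (i) has probability at least $(1-(Mg)^2/q)^n$, which has a positive limit as $n\to\infty$. For a given $t$, (ii) and (iii) fail with probabilities at most
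\[
\binom{nM}t\binom qt2^{gt}\Big(\frac tq\Big)^{gt/2}\qquad\text{and}\qquad\binom{nM}t\Big(\frac{egt}{\gamma q}\Big)^{\gamma gt}.
\]
As $\log M=O(m^2)$, both are at most $(t/q)^t$ in their ranges. Since $\sum_{t\leq n}(t/q)^t\to0$, suitable lists exist.

By (iii) and Hall's theorem, each $b\in B''$ can give disjoint sets of slots to its devoted edges, each receiving $(1-\gamma)g$ slots from the list of its job. Call a slot in the list of a job \emph{good for $a$} if at least half of the edges devoted by $a$ to that job receive it. At most $2\gamma g$ slots of the list are not good for $a$. So, for each $b$ in the job, at least $g/2$ are good for all its neighbours in $Z_\beta-S$. By (ii) and Hall's theorem, each $b\in B'$ can choose such slots for its $n$ jobs, all distinct.

\emph{Colouring a slot.} Fix a slot, and let $Y_\beta\subseteq Z_\beta-S$ consist of the edges at the vertices which chose it for their $\beta$-job. The graphs $Y_\beta$ use disjoint subsets of $B'$, and by (i) each comes from one job. Apply Corollary~\ref{cor:crude}(b), with $N\in[\log m,2\log m]$, to reduce the $A$-degrees of $Y_\beta$ to $T_\beta/m^{20}$, and colour the rest by Observation~\ref{obs:greedy}(b). This splits $Y_\beta$ into at most $m^{1/3}$ properly coloured graphs with colours at most $3m^2T_\beta$. In each, the vertices of $B'$ see intervals, and each $a$ misses at most $T_\beta/m^{19}$ colours below its largest.

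Increase all these colours by $\floor{T_\beta/m^{20}}$, so that different $\beta$ use disjoint ranges. For each $u$, take the union over $\beta$ of the $u$th graphs. If $\beta$ is least such that $a$ meets $Y_\beta$, then $a$ misses at most $2T_\beta/m^{19}$ colours below its largest in each union. Fill these gaps with edges which $a$ devoted to the job of $Y_\beta$ and which received this slot. Their ends in $B''$ are distinct throughout the slot. Over all slots of the job, $a$ needs at most $2gm^{1/3}T_\beta/m^{19}<T_\beta/(2m^{13})$ edges, so unused ones are always available. Thus each slot yields at most $m^{1/3}$ parts.
\end{proof}

\subsection{Bipartite graphs}\label{sec:bip}

Fix a small $\eps>0$ with $1/\eps$ a power of two, and let $i_0$ be large in terms of $\eps$. For $i\geq i_0$ let $N_i$ be the least power of two with $N_i\geq i^2$, and put $\kappa_i=N_i^{3000}$. We may assume that $\sum_{i\geq i_0}1/N_i\leq\eps$. Note that $\log\ell_i$ grows exponentially in $i$, whereas $\kappa_i$ grows polynomially. Constants implicit in $O(\eps)$ are absolute.

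The next lemma gains the factor $e$ with one part, given auxiliary graphs $Q_i$ and $R_i$. Its last assertion says that the use of $R_i$ is predictable, which will let us dispose of the unused edges.

\begin{lemma}\label{lem:sharp}
Let $I\geq i_0$ and $s\geq\ell_{I+1}$. For $i_0\leq i\leq I$ let $P_i\subseteq A$, and let $B_i\subseteq B$ be disjoint sets. Let $G_i$ be an $(A,B_i)$-graph, $Q_i$ a $(P_i,B_i)$-graph and $R_i$ a $(P_i,B)$-graph, all of these graphs being edge-disjoint. Suppose that
\begin{enumerate}
\item $G=\bigcup G_i$ has $A$-degrees at most $s$;
\item $G_i$ and $R_i$ have $B$-degrees at most $\min\{\ell_i^{1.03},s/N_I^2\}$;
\item $Q_i$ has $B_i$-degrees exactly $2\ell_i/\eps$ and $P_i$-degrees at most $s/N_i^2$;
\item $R_i$ has $P_i$-degrees at least $\kappa_is$.
\end{enumerate}
Then their union has a part $H$ such that $G-H$ has $A$-degrees at most $(1/e+O(\eps))s$. Moreover, there is $U\leq s$ such that the numbers $y_i(a)=U+s/N_i-d_{H\cap R_i}(a)$, for $a\in P_i$, are non-negative and satisfy $\sum_{i:a\in P_i}y_i(a)=O(\eps s)$.
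\end{lemma}
\begin{proof}
Let $T\in[\eps s/2,\eps s]$ be a multiple of $\ell_I$. Put $u_1=\floor{s/T}$, $u_0=\ceil{e^{-1+12\eps}u_1}$ and $U=(u_1-u_0)T$. We cut the colours into segments of length $T$. First come the \emph{main} segments, indexed by $u_0<u\leq u_1$, and then some \emph{extra} segments. In each segment we prescribe loads $\alpha_{a,i}$ from $G_i$ and $\mu_{a,i}$ from $Q_i\cup R_i$, both multiples of $1/N_i$. Unspecified loads are $0$. For $a\in P=\bigcup P_i$ let $i(a)$ be the largest $i$ with $a\in P_i$.

\emph{Choosing loads.} In main segment $u$, give each $a$ with $d_G(a)\geq uT$ a collection of $\floor{(1+\eps)N_id_{G_i}(a)/(uT)}$ coins of value $1/N_i$, for each $i$. Their total value is at least $1$. Taken in decreasing order, their partial sums pass through every multiple of $\eps$ up to $1$. Select coins of total value $1$ if $a\notin P$ and $1-\eps$ if $a\in P$, and let $\alpha_{a,i}$ be the selected value belonging to $i$. For every $a\in P_i$ put $\mu_{a,i}=1/N_i$ if $i\neq i(a)$, and choose $\mu_{a,i(a)}$ to make the total load $1$. This is a positive multiple of $1/N_{i(a)}$.

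In the extra segments, each $a\in P$ runs through the indices $i$ with $a\in P_i$ in increasing order, spending consecutive segments with $\mu_{a,i}=1$. It spends $U/T$ segments on each $i\neq i(a)$. On $i(a)$ it spends as many as it can without its total degree in $Q_i\cup R_i$ exceeding $U$. Its total degree in $Q_i\cup R_i$ will thus be $U+U/N_i$ if $i\neq i(a)$, and will lie in $(U-T,U]$ if $i=i(a)$. By (c), this gives the assertion about the $y_i(a)$.

Each $a$ has total load $1$ in an initial sequence of segments and $0$ afterwards. It loses at least $(1-\eps)T$ edges of $G$ in each main segment $u\leq d_G(a)/T$, so at most $(u_0+1)T+\eps s$ remain. It therefore suffices to realise these loads.

\emph{Realising the loads.} The index $i$ occurs only in the first $2i/\eps$ segments. Distribute $B$ as follows. With probability $(1+10\eps)/u$, a vertex offers its edges in $G$ to main segment $u$. With probability $N_i^{-3}$, it offers its edges in $R_i$ to a given one of the first $2i/\eps$ segments. These probabilities sum to at most $(1+10\eps)(1-12\eps)+\eps\leq1$. The errors are at most $2s/N_I^2\leq\eps T/N_I$.

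Fix a main segment and an index $i$. If $\alpha_{a,i}>0$, then $a$ is offered at least $(1+5\eps)\alpha_{a,i}T$ edges of $G_i$. Apply Lemma~\ref{lem:basic} to the vertices of $B_i$ assigned to this segment and their edges in $G_i$ and $Q_i$, treating $P_i$ as a separate copy of its vertices. Take
\[
\ell=\ell_i,\qquad\delta=\eps,\qquad E=\ell_i^{0.7},\qquad\omega=(1-2\eps)\ell_i/T,\qquad h_a(x)=h_a=\alpha_{a,i}\ell_i.
\]
Condition~\eqref{eq:mass} holds because $s/N_I^2+\ell_i/\eps\leq\eps T$. Also $u_p\leq\omega s/(2N_i^2)\leq\ell_i/(2N_i)$. Each $p\in P_i$ is offered at least $\kappa_is/(2N_i^3)$ edges of $R_i$, so Lemma~\ref{lem:fill} gives an $N_i$-schedule with the prescribed loads. In an extra segment, apply Lemma~\ref{lem:fill} to the empty schedule instead. Now identify the copies with the original vertices.

All these schedules use disjoint subsets of $B$. Within a segment we merge them in decreasing order of $i$. The total load of $a$ from indices above $i$ is a multiple of $1/N_i$, since its other loads are such multiples and the overall total is $0$ or $1$. So the schedule merged so far refines to an $N_i$-schedule with unchanged loads, and we can add the schedule for $i$ cell by cell. At the end, refine to a $1$-schedule and concatenate the segments.
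\end{proof}

From now on $\Delta$ is large and $L=\log\log\Delta$. We iterate Lemma~\ref{lem:sharp}, setting the auxiliary graphs aside while degrees are still much larger than when they are used. Vertices of $B$ whose degrees become too large are left for later.

\begin{lemma}\label{lem:round}
Fix $\gamma>0$. Let $\sqrt\Delta\leq D\leq\Delta$ and $L^{10^5}\leq\log K\leq2L^{10^5}$, and let $\sigma\leq D/K^2$ be a positive integer. From any $(A,B)$-graph of maximum degree at most $D$ we can remove at most $(1+\gamma)\log K$ parts so that, for some $B^*\subseteq B$,
\begin{enumerate}
\item the remaining edges not meeting $B^*$ form a graph of maximum degree at most $D/K$;
\item the remaining edges contain an $(A,B^*)$-graph with $B^*$-degrees $\sigma$ and $A$-degrees at most $\sigma\log^3K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\eps$ small in terms of $\gamma$, and put $\rho=1/e+\sqrt\eps$ and $s_j=\rho^jD$. Let $I$ be greatest with $\ell_{I+1}\leq D^{0.999}$. Then $D\leq\ell_I^{1.03}$ and $I=O(L)$. Put $\Lambda_i=\kappa_i^3$ and $t_i=2\log_2\Lambda_i$, so that $\Lambda_i^2\leq\rho^{-t_i}\leq\Lambda_i^3$. Let $\lambda$ be the least multiple of $\Lambda_I$ with $\rho^\lambda\leq1/K$. Then $\lambda\geq\Lambda_I^5$ and $s_\lambda/\lambda\geq D/K^2$.

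We perform steps $j=0,\dots,\lambda-1$ on a \emph{working graph}, initially the whole graph, whose $A$-degrees before step $j$ will be at most $s_j$. For $i_0\leq i\leq I$ divide the steps into \emph{$i$-blocks} of length $\Lambda_i$. These divisions are nested. At the start of each $i$-block we make the following preparations, taking larger $i$ first when blocks start together.

\emph{Cores and ownership.} Let $j_0$ be the first step of the block, and drop the index $i$ from $N_i,\kappa_i,\Lambda_i,t_i$. If $i=I$, let $\Gamma_i$ be the working graph. Otherwise let $\Gamma_i$ be its intersection with the graph $O_{i+1}$, defined below, of the current $(i+1)$-block.

For each step $j$ of the block, obtain $C_j$ from $\Gamma_i$ by repeatedly deleting vertices of $A$ with degree below $s_j/N$ and vertices of $B$ with degree below $\ell_{i+1}$. These graphs increase with $j$. Put $C_j=\emptyset$ for $j<j_0$. We find them all in one deletion process, taking $j$ in decreasing order. A vertex \emph{owns} the edges it has when deleted, and the edges of $C_{j_0}$ are owned by their ends in $A$. Thus a vertex $a\notin C_j$ owns fewer than $s_j/N$ edges, while a vertex $a\in C_j$ owns only edges of $C_j$.

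Let $O_i$ consist of the edges owned by vertices of $B$. Its $B$-degrees are less than $\ell_{i+1}$. In particular every $\Gamma_i$ has $B$-degrees at most $\ell_i^{1.03}\leq\ell_N$. Call $b$ \emph{$i$-mature} at step $j$ if $b\in C_{j-t}$.

\emph{The stock.} If $i<I$, put $C_j'=C_j$. If $i=I$, let $C'_j$ be the restriction of $C_j$ to $B$ and a random subset of $A$ of density $D^{-0.001}$, the same for all $j$. Using the local lemma when $i=I$, we may assume that every $b\in C_j$ has degree between $\ell_i^{1.005}$ and $2D^{0.999}$ in $C'_j$. Let $P_{i,j}=A\cap V(C'_{j-t})$.

For each $j$ in the block, choose by rounding a graph $Q_{i,j}\subseteq C'_{j-t}$, edge-disjoint from the previous ones, with degree $2\ell_i/\eps$ at every $b\in C_{j-t}$. The weights needed are at most $\ell_i^{-0.004}$, so its $A$-degrees are at most $\ell_i^{-0.004}s_{j_0}+1\leq s_{j_0+\Lambda}/(\Lambda N^2)$. Next distribute $B$ uniformly among the steps of the block, step $j$ selecting the unused edges of $C'_{j-t}$. Each $p\in P_{i,j}$ receives at least $s_{j-t}/(2N\Lambda)\geq2\kappa s_j$ edges for step $j$. Keep exactly $\ceil{\kappa s_j}$ of them to form $R_{i,j}$. Take all the $Q_{i,j}$ and $R_{i,j}$, the \emph{$i$-stock}, out of the working graph.

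Step $j$ now has five stages.

\emph{Stage 1.} Add to $B^*$ the vertices of $B$ with working degree at least $s_j/\lambda$. Permanently take all edges at $B^*$ out of the working graph. Edges still in a stock stay there.

\emph{Stage 2.} For each $i$, let $X_j$ consist of the working edges of $\Gamma_i$ which are owned by a vertex $a\in V(C_j)\setminus V(C_{j-1})$ and whose end in $B$ is not $i$-mature. By Corollary~\ref{cor:crude}(b), remove $O(\kappa\log\Lambda)$ parts to reduce its $A$-degrees to $s_{j+t}/N$. This is allowed as $s_{j+t}/N\geq8\kappa s_j/\lambda$. The vertices of $X_j$ lie in $V(C_j)\setminus V(C_{j-t})$, so steps of the block which are congruent modulo $t$ can share their parts. The cost is $O(t\kappa\log\Lambda)$ per $i$-block.

\emph{Stage 3.} Let $B_i$ be the set of $b$ for which $i$ is the largest index such that $b$ is $i$-mature. Let $B_{i_0-1}$ contain the $b$ with no such index. Let $G_I$ consist of the working edges at $B_I$, and for $i_0-1\leq i<I$ let $G_i$ consist of the working edges of $O_{i+1}$ at $B_i$. For each $a$ with at least $\eps s_j$ edges in $G_{i_0-1}$, move those edges from the working graph to a graph $Z$.

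\emph{Stage 4.} Apply Lemma~\ref{lem:sharp} with $s=s_j$ to the graphs $G_i$, $R_{i,j}$, and $Q_{i,j}$ restricted to $B_i$, for $i\geq i_0$. Remove the resulting part.

\emph{Stage 5.} For each $i$, the degrees in what is left of $R_{i,j}$ are $x+y_i(p)$, where $x=\ceil{\kappa s_j}-U-s_j/N$ does not depend on $p\in P_{i,j}$. While $x>s_j/N$, apply Corollary~\ref{cor:crude}(a) to this graph with $T=\ceil{x/(8\kappa)}$ and replace $x$ by $x-T$. This takes $O(\kappa\log\kappa)$ applications. Within a block, the sets $P_{i,j}$ increase and the $R_{i,j}$ use disjoint subsets of $B$. So for each $u$ the $u$th parts from all its steps concatenate to a single part, and the cost is $O(\kappa\log\kappa)$ per $i$-block. Return the unused edges of $Q_{i,j}$ and $R_{i,j}$ to the working graph.

Note that an edge returned from the $i$-stock has an end in $B$ which is $i$-mature for the rest of the $i$-block.

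\begin{claim}
In Stage 3, each $a\in A$ has at most $\eps s_j$ working edges outside $\bigcup_{i\geq i_0-1}G_i$.
\end{claim}
\begin{proof}
Let $ab$ be such an edge, with $b\in B_h$, so $h<I$. For every $i>h$, this edge was in the working graph when the current $\Gamma_i$ was defined. Otherwise it would since have been returned from an $i'$-stock with $i'>i$, and $b$ would be $i'$-mature. Hence $ab\in\Gamma_I$, and $ab\in O_{i+1}$ implies $ab\in\Gamma_i$ for $i>h$. As $ab\notin O_{h+1}$, the edge is owned by $a$ in some $\Gamma_i$ for which $b$ is not $i$-mature.

It suffices to show that for each $i$ there are at most $s_j/N_i$ such edges at $a$. This is clear if $a\notin C_j$. Otherwise let $j'\leq j$ be least with $a\in C_{j'}$. Then $b\in C_{j'}$, so $j<j'+t_i$. The edge has not been in the $i$-stock, since $b$ is not $i$-mature, nor in a lower stock during this block, since those lie in $O_i$. It was therefore in $X_{j'}$ and survived Stage 2 of step $j'$. There are at most $s_{j'+t_i}/N_i\leq s_j/N_i$ such edges.
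\end{proof}

Stage 5 returns $O(\eps s_j)$ edges at each $a$. With the claim, this shows that the $A$-degrees after step $j$ are at most $(1/e+O(\eps))s_j\leq s_{j+1}$, as required.

After the last step perform Stage 1 once more, with $j=\lambda$. This gives (a). For (b), round the weights $\sigma/d(b)\leq\sigma\lambda/s_j$ on the working edges at the vertices $b$ entering $B^*$ at step $j$. Over all steps, the resulting $A$-degrees are at most $\sigma\lambda(\lambda+1)\leq\sigma\log^3K$.

It remains to decompose $Z$. Divide the steps into $n=\ceil{\lambda/h}$ runs of length $h$, the last possibly shorter, where $h$ is a constant, large in terms of $\eps$ and $i_0$. Let $Z_\beta$ be the portion of $Z$ from run $\beta$. If this run starts at step $j$, let $\sigma_\beta\in[2s_j,4s_j)$ be a power of two. Lemma~\ref{lem:small} applies with $m=\ell_{i_0+1}h$, and gives $\theta(Z)\leq n\sqrt m\leq\eps\lambda$. Stage 4 uses $\lambda$ parts, and Stages 2 and 5 use at most $\sum_i\kappa_i^2\lambda/\Lambda_i\leq\eps\lambda$. The total is at most $(1+2\eps)\lambda\leq(1+\gamma)\log K$.
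\end{proof}

\subsection{General graphs}\label{sec:gen}

Edges between vertices of high degree will be cheap if each vertex has high degree at only a few scales. We arrange this using the next lemma, which makes a large reduction with few parts.

\begin{lemma}\label{lem:clear}
Let $1\leq W\leq\log\Delta$, $\sqrt\Delta\leq d\leq\Delta$ and $1\leq k\leq d/1000$. Let $G$ be an $(A,B)$-graph with $A$-degrees at least $d$ and $B$-degrees at most $k$. Let $F$ be a graph on $A$ such that $F\cup G$ has maximum degree at most $Wd$. By removing at most $L^{7000}$ parts from $F\cup G$, we can delete all of $F$ and reduce the $B$-degrees to at most $500k^{0.999}$. If $k\leq(\log\Delta)^{10^4}$, we can delete all edges.
\end{lemma}
\begin{proof}
Take a power of two $N=O(L)$ with $\ell_N\geq\Delta^2$, and put $\kappa=N^{3000}$. By Corollary~\ref{cor:crude}(c), reducing a maximum degree by a factor $(\log\Delta)^{O(1)}$ costs $O(L^{6001})$ parts.

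Suppose first that $k\leq(\log\Delta)^{10^4}$. Distribute $B$ into two halves. By rounding, reserve $\floor{d/(3k)}$ edges from each $a$ to each half, all with distinct ends in $B$. Reduce the unreserved graph to maximum degree $d/(20k^2)$. Colour what remains of $F$ greedily, and what remains of each half of $G$ by Observation~\ref{obs:greedy}(b). These three graphs use colours at most $d/(10k)$. Fill their gaps at $A$ with reserved edges, using the opposite half for each half of $G$. The unused reserved edges form a star forest, so we are done.

Now let $k>(\log\Delta)^{10^4}$. Take a power of two $\ell\in[k^{0.999},2k^{0.999})$, and put $\eta=k^{-0.005}$ and $g=2\ell-2\ceil{\ell^{2/3}}$. Let $i$ be greatest with $\ell_i\leq k^{0.99}$, so that $k\leq\ell_i^{1.03}$. Let $T$ be the largest multiple of $2\ell$ not exceeding $d/\kappa$, and put $D=\kappa T/16\in[d/17,d/16]$.

\emph{Reserving edges.} Choose $P_0\subseteq A$ at random with density $\ell/k$, and let $R_0$ be the set of edges of $G$ at $P_0$. By the local lemma, we may assume that every $b$ has $d_{R_0}(b)\leq2\ell$, and that $d_{R_0}(b)\geq d_G(b)\ell/(2k)$ if $d_G(b)\geq\ell$. Apply Observation~\ref{obs:greedy}(a) to $A\setminus P_0$ with $K=d/2$ and $\tau=200\ell$, obtaining a set $P_1$. Split the resulting graph evenly into $R_1$ and $R_2$ by Lemma~\ref{lem:flow}(b). Put $P=P_0\cup P_1$ and $M=A\setminus P$.

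\emph{Equalising degrees.} At each $a\in M$ protect $\ceil{(1+\eta)D}$ edges to saturated vertices. Reduce the graph of unprotected edges outside $R_0\cup R_1\cup R_2$, including $F$, to maximum degree $T$. At each unsaturated $b$, abandon fewer than $g$ edges of this graph to make its degree a multiple of $g$. Let $e(a)\leq T$ be the degree of $a$ in what is left.

We next remove one part containing exactly $\ell_i\floor{e(a)/\ell_i}$ protected edges at each $a\in M$, and otherwise only edges of $R_2$. To do so, distribute $B$ into two halves. Each $a\in M$ has at least $d/40$ protected edges to the first, and each $p\in P_1$ has at least $d/10$ edges of $R_2$ to the second. Apply Lemma~\ref{lem:basic} to the saturated vertices of the first half, using their $R_2$-edges as $Q$, with cell length $\ell_i$ and
\[
n=T/\ell_i,\quad\delta=1/2,\quad E=\ell_i^{0.7},\quad\omega=60\ell_i/d,\quad h_a=\ell_i,\quad n_a=\floor{e(a)/\ell_i},
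\]
all non-zero demands being $\ell_i$. Here $u_p\leq\ell_i^2/\ell\leq\ell_i/2$. Lemma~\ref{lem:fill}, applied with the second half of $R_2$, raises the loads on $P_1$ to $1$ and gives the part.

Call the remaining protected edges and the remaining edges of the reduced graph \emph{selected}. At each saturated $b$ also select fewer than $g$ edges of $R_1$, by rounding weights at most $1/50$, to make its selected degree a multiple of $g$. The selected degrees are now within $2\ell_i$ of $(1+\eta)D$ on $M$, and at most $D/9$ on $P$.

\emph{Placing the selected edges.} Arrange $D/\ell$ cells in a circle and group them into consecutive pairs. Cut the circle between pairs into $\kappa/16$ \emph{stretches} of $T/\ell$ cells. Make the following choices independently and uniformly.
\begin{itemize}
\item For each pair, every vertex of $A$ takes a sign, used in both cells. Every vertex of $B$ takes a sign for the first cell and the opposite sign for the second.
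\item Each $b$ splits its selected edges into fixed groups of size $g$, and puts these in consecutive pairs from a random starting pair. These pairs form its \emph{arc}, which has at most $2d_G(b)/\ell$ cells. If the arc is non-empty, each $R_0$-edge at $b$ goes to a random pair of the arc as a \emph{spare}. Within its pair, an edge goes to the cell where its ends have opposite signs.
\item Each selected edge of $F$ goes to a random cell among those where its ends have opposite signs, or among all cells if there is none.
\end{itemize}
Given the signs of $a\in A$, the edges and spares at $a$ go to independent uniformly random cells. Given the arc and signs of $b\in B$, its edges and spares choose between the cells of their pairs independently and uniformly. Also $D/\ell\geq k^{0.001}$. So each of the following fails, at a given vertex or edge and a given cell or stretch, with probability at most $e^{-\log^2\Delta}$.
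\begin{enumerate}[label=(\roman*)]
\item Every placed edge has ends of opposite signs in its cell.
\item Each $a\in M$ has between $\ell$ and $(1+2\eta)\ell$ selected edges in each cell, at most $\ell/2$ of them from $F$. Each $p\in P$ has at most $\ell/8$ selected edges and at most $20W\ell$ spares in each cell.
\item Each $b$ has between $\ell-3\ell^{2/3}$ and $\ell$ selected edges, and at least $\ell^2/(5k)$ spares, in each cell of its arc.
\item For each $p\in P$ and each stretch, at least $4/5$ of the neighbours of $p$ in $R_0\cup R_1$ have arcs missing the stretch.
\end{enumerate}
For (iv), note that an arc meets a stretch with probability at most $(2k+T)/D\leq1/10$. Each of these events shares choices with $\Delta^{O(1)}$ others, so by the local lemma all can hold together.

In each cell bring the degrees on $M$ down to $\ell$, by rounding weights at most $4\eta$ on edges of $G$ and abandoning the chosen edges. Each $b$ then lacks at most $5\eta\ell$ edges in each cell of its arc. Supply them from its spares, by rounding weights at most $25k^{-0.004}$. The degrees on $P$ are now at most $\ell/4$ per cell.

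\emph{Completing the stretches.} Take the stretches in turn. At most $D$ edges at $p\in P$ are ever placed in the circle. So by (iv), $p$ has at least $d/5-D\geq d/8$ unused edges of $R_0\cup R_1$ to vertices missing the stretch. Distribute these vertices uniformly among the choices of a cell of the stretch and a new sign, keeping only their edges to vertices of the opposite sign. Each cell receives a graph with $B$-degrees at most $102\ell$ and $P$-degrees at least $\kappa\ell/20$, whose union with the cell is bipartite. Refine the cell to an $\ell_i$-schedule of length $\ell$, and apply Lemma~\ref{lem:fill} with targets $1$. All vertices of $A$ now have load $1$, and each arc meets the stretch in an interval. Thus each stretch gives one part.

No edge of $F$ remains. Each $b$ retains at most $202\ell$ reserved edges and $2\ell+10\eta k$ abandoned edges, which is at most $500k^{0.999}$ in all.
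\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Fix $\gamma>0$ and put $c=10^{-4}$. We show that, for large $\Delta$, removing at most $(1+2\gamma)c\log\Delta$ parts reduces the maximum degree from $\Delta$ to $\Delta^{1-c}$. Repeating this until the degree is bounded, and then using matchings, gives $\theta(G)\leq(1+2\gamma)\log\Delta+O_\gamma(1)$.

Put $\log K=L^{10^5}$, $J=\ceil{L^{10^6}}$ and $D_t=\Delta/K^t$. Let $t^*$ be the least multiple of $J$ with $D_{t^*}\leq\Delta^{1-c}$. We perform rounds $t=0,\dots,t^*-1$, grouped into \emph{phases} of $J$ rounds. Before round $t$ the remaining graph will have maximum degree at most $D_t$.

Put $k_0=\Delta$. Let $k_{r+1}=k_r^{0.9995}$ if $k_r>(\log\Delta)^{10^4}$, and $k_{r+1}=0$ otherwise. Each vertex has a \emph{rank}, initially $0$, and may be \emph{marked}. Each remaining edge is \emph{live} or \emph{held}, and may be directed. Initially all edges are live and undirected, and no vertex is marked. Directions never change once given. We maintain the following properties.
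\begin{enumerate}[label=(\roman*)]
\item Every edge at a vertex of positive rank is directed. Every held edge is directed to a marked vertex, and every edge directed to a vertex of rank $0$ is held.
\item For $r\geq1$, every vertex has at most $k_r$ out-neighbours of rank $r$.
\end{enumerate}
In particular, each vertex has at most $2\Delta^{1-5c}$ live out-edges.

\emph{Processing a set.} Let $x\geq\Delta^{1-3c}$ and $1\leq W\leq L^{O(1)}$. Suppose that the remaining graph has maximum degree at most $Wx$, and that each vertex of a set $U$ has at least $x$ edges which are live or directed to it. We \emph{process} $U$ as follows.

Make all edges directed to $U$ live. Direct the undirected edges between $U$ and its complement towards $U$. Direct the undirected edges inside $U$ so that, among them, in- and out-degrees differ by at most $1$. Every vertex of $U$ now has in-degree at least $x/3$. By the local lemma, split $U$ into $\ceil{10^4W}$ groups so that every vertex has at most $x/4000$ neighbours in each, and split the groups further by rank.

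For each group of rank $r$, apply Lemma~\ref{lem:clear} to the edges inside it and the edges directed into it from outside. Take $d=x/4$, with $4W$ in place of $W$, and take $k=k_r$ if $r\geq1$ and $k=d/1000$ if $r=0$. The graphs for different groups are edge-disjoint. Finally, unmark the vertices of $U$ and increase their ranks by $1$.

Processing preserves (i). We shall process at most $\log\Delta$ sets, and no edge is newly directed to a vertex after it is first processed. So a vertex has at most $k_r^{0.999}\log^2\Delta\leq k_{r+1}$ out-neighbours of rank $r+1$ if $k_r>(\log\Delta)^{10^4}$, and none otherwise. This proves (ii). A vertex of rank $r$ with $k_r=0$ has no in-edges, so it cannot satisfy the condition for processing. Hence each vertex is processed at most $\nu=O(L)$ times, and processing a set costs $O(WL^{7001})$ parts.

\emph{A round.} In round $t$ put $D'=D_t/(10K)$ and $\sigma=\floor{D_{t'}/K^2}$, where $t'$ is the least multiple of $J$ exceeding $t$. Both are at least $\Delta^{1-2c}$. Take a maximal live subgraph $R$ of maximum degree at most $\floor{D'}$. Let $A_t$ be the set of vertices attaining this degree, and $B$ its complement. Every live edge outside $R$ meets $A_t$.

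Apply Lemma~\ref{lem:round}, with $10K$ in place of $K$, to the live edges outside $R$ between $A_t$ and $B$. For each unmarked $b\in B^*$, at least $\sigma/2$ of its edges in the graph from Lemma~\ref{lem:round}(b) are not directed away from it. Direct these to $b$, hold them, and mark $b$. Put $H_t=A_t\cup B^*$. Reduce the graph of live edges inside $H_t$, other than those of $R$, to maximum degree $D'$, using the shared parts described below.

We shall process $A_t$ in this round, so each vertex lies in at most $\nu$ earlier sets $A_{t''}$. The held graph therefore has maximum degree $O(\nu\sigma\log^3K)\leq D'$. The whole remaining graph now has maximum degree at most $4D'\leq D_{t+1}$. Since $R$ is intact, we can end the round by processing $A_t$ with $x=\floor{D'}$ and $W=5$.

\emph{The end of a phase.} Reduce the live graph to maximum degree $\sigma$ by Corollary~\ref{cor:crude}(c). Then process the marked vertices, with $x=\sigma/2$ and $W=O(\nu\log^3K)$. No held edges remain. The cost is $O(L^{7002}\log^3K)\leq J$ parts.

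\emph{The shared parts.} A vertex of $H_t$ is processed during the phase containing round $t$. So each vertex lies in at most $\nu J$ of the sets $H_t$. Put $\mu=2\nu J$ and $q=\ceil{10\mu^2L}$. Fix in advance sets $S_t\subseteq[q]$, for $0\leq t<t^*$, none of which is covered by $\mu$ others. This is a cover-free family in the sense of~\cite{EFF}. Random sets of density $1/\mu$ will do, since the failure probability is at most $(\log\Delta)^{\mu+1}e^{-q/(4\mu)}<1$.

In round $t$, give each edge $uv$ of the graph to be reduced a label in $S_t$ which belongs to no $S_{t''}$ with $t''<t$ and $\{u,v\}\cap H_{t''}\neq\emptyset$. By Corollary~\ref{cor:crude}(c), reduce the graph with each label to maximum degree $D'/q$, using $L^{O(1)}$ parts. Graphs with the same label in different rounds are vertex-disjoint, so they can share their parts. Thus $L^{O(1)}$ shared parts suffice for all rounds together.

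The total number of parts is at most
\[
t^*\big((1+\gamma)\log(10K)+O(L^{7001})\big)+L^{O(1)}\leq(1+2\gamma)c\log\Delta,
\]
as required.
\end{proof}

\section{Concluding remarks}

The extremal interval colouring thickness is now known asymptotically, whether graphs are measured by order, size or maximum degree. The second-order term remains open. Theorem~\ref{thm:lb} has error $O(\log\log n)$, whereas our proof of Theorem~\ref{thm:ub} gives no comparable estimate, mainly because Lemma~\ref{lem:small} needs $n$ to be very large in terms of $m$.

\begin{question}
Is $\theta(n)=\log n+O(\log\log n)$?
\end{question}

\end{document}
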